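\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\bs}{\backslash}

\title[Deformations of complex parallelizable manifolds]
{Deformations in the large of complex parallelizable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected complex Lie group with a cocompact lattice $\Gamma$.
We prove that $X=\Gamma\bs G$ is rigid under deformations in the large if and only if $b_1(X)=0$.
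For $G=SL_2(\C)$ and any torsion-free $\Gamma$, we show that every deformation in the large of $X$ is one of the manifolds constructed by Ghys.
We also show that the complex structure of $X$ cannot jump in a smooth family if $G$ is solvable or perfect, and that it can jump if $G=SL_2(\C)\times\C$.
No K\"ahler assumption is made on any fiber.
The proofs use local systems which are holomorphically trivial on $X$, and a transcendence theorem for their sections on the limit fiber.
\end{abstract}

\maketitle

\section{Background and Main results}

\subsection{Background}
A compact complex manifold is \emph{complex parallelizable} if its holomorphic tangent bundle is trivial.
By Wang \cite{Wa}, these are the quotients $X=\Gamma\bs G$, where $G$ is a simply connected complex Lie group and $\Gamma$ is a lattice.
In this paper all lattices are cocompact.

A \emph{family} is a proper holomorphic submersion $\pi:\X\to\Delta$ onto a disc, with connected fibers $X_t$.
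A manifold $X'$ is a \emph{deformation in the large} of $X$ if there is a finite chain of compact complex manifolds from $X$ to $X'$ in which any two neighbors are fibers of one family.
Allowing arbitrary connected complex spaces as bases gives the same notion.

The infinitesimal deformations of $\Gamma\bs G$ form the space $H^{0,1}(X)\otimes\g$.
The Dolbeault cohomology was computed by Sakane \cite{Sak} for nilpotent $G$, by Kasuya \cite{Kas} for solvable $G$, using local systems, and by Akhiezer \cite{Akh} for reductive $G$; see also \cite{KS}.
Concerning small deformations, two basic results are known.

\begin{theorem}[due to \cite{Win}, extending \cite{Rag1}]\label{local}
For a compact complex parallelizable manifold $X$, the following are equivalent:
$b_1(X)=0$; $H^1(X,T_X)=0$; every sufficiently small deformation of $X$ is biholomorphic to $X$.
\end{theorem}

Among simple groups, $b_1(X)>0$ occurs only for $SL_2(\C)$.
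Let $\Gamma\subset SL_2(\C)$ be a torsion-free lattice.
A homomorphism $\rho:\Gamma\to SL_2(\C)$ is \emph{admissible} if the action $g\mapsto\gamma g\rho(\gamma)^{-1}$ of $\Gamma$ on $SL_2(\C)$ is properly discontinuous and cocompact.
We denote the quotient by $M_\rho$ and call it a \emph{Ghys manifold} of $\Gamma$.
The trivial homomorphism gives $\Gamma\bs SL_2(\C)$.

\begin{theorem}[due to \cite{Gh} for trivial $\rho$, and \cite{Ja} in general]\label{ghys}
Every sufficiently small deformation of $M_\rho$ is a Ghys manifold of $\Gamma$.
\end{theorem}

These theorems give no control of limits.
For example, $\PP^1\times\PP^1$ has no small deformations, but it is the general fiber of a family whose special fiber is the Hirzebruch surface $\mathbb F_2$.
For complex tori, every deformation in the large is again a torus (see \cite{AS}, \cite{Cat}).
For nilmanifolds the problem is studied in \cite{Ro}, and recent work on their cohomology and moduli includes \cite{HST} and \cite{We}.
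The results of \cite{Cat} and \cite{Ro} start from the Albanese map, which is constant when $G$ is semisimple.
The global rigidity theorems of Siu \cite{Siu} and Hwang--Mok \cite{HM} rest on rational curves, and $\Gamma\bs G$ contains none.
We know of no earlier result determining the deformation limits of $\Gamma\bs G$ for a semisimple group $G$.

\subsection{Main results}
The group $G$ is \emph{perfect} if $[\g,\g]=\g$. Semisimple groups are perfect.
Our first result says that the complex structure does not jump.

\begin{theorem}\label{nojump}
Let $G$ be a simply connected complex Lie group which is solvable or perfect, and let $\Gamma$ be a lattice in $G$.
If uncountably many fibers of a family are biholomorphic to $\Gamma\bs G$, then all fibers are.
\end{theorem}

The solvable case is elementary, and the work lies in the perfect case.
Some hypothesis on $G$ is needed: in Section \ref{exa} we give a counterexample with $G=SL_2(\C)\times\C$.
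Nevertheless, the theorem settles global rigidity for all $G$.

\begin{corollary}\label{rigid}
Let $X$ be a compact complex parallelizable manifold.
Every deformation in the large of $X$ is biholomorphic to $X$ if and only if $b_1(X)=0$.
\end{corollary}

In particular, $\Gamma\bs G$ is globally rigid for every lattice in a semisimple group $G$ without factor $SL_2(\C)$.
Our second result treats $SL_2(\C)$ for all values of $b_1$.

\begin{theorem}\label{closed}
Let $\Gamma\subset SL_2(\C)$ be a torsion-free lattice, and let $\X\to\Delta$ be a family.
If $X_{t_k}$ is a Ghys manifold of $\Gamma$ for a sequence $t_k\to0$, then so is $X_0$.
\end{theorem}

Together with Theorem \ref{ghys}, this shows that being a Ghys manifold is both open and closed in a family. Hence we have:

\begin{corollary}\label{sl2}
Every deformation in the large of $\Gamma\bs SL_2(\C)$, or of any $M_\rho$, is a Ghys manifold of $\Gamma$.
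\end{corollary}

Tholozan \cite{Th} proved that a limit of complete $(G\times G,G)$-structures is complete, and we use this.
His theorem assumes that the geometric structures converge.
Here only the complex structures converge, and the difficulty is to show that the geometric structures do not blow up.

\begin{remark}
We describe the method and its sources.
A representation of $G$ defines a flat bundle on every fiber of the family, and this bundle is holomorphically trivial on $\Gamma\bs G$.
Its sections give a developing map with at most a pole along the limit fiber.
We show that the leading coefficients of this map satisfy no analytic relations other than algebraic ones (Section \ref{trans}).
This yields coordinates in which the action of $\g$ has no pole (Section \ref{ext}).
Constancy of the volume then finishes the proof.

The use of local homogeneity along the fibers of the algebraic reduction is modeled on Gromov's open-dense orbit theorem \cite{Gr} and on Dumitrescu's meromorphic version \cite{Du}.
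Related arguments appear in the Ax--Schanuel theorem of \cite{BCFN}.
Lemma \ref{mono} adapts Simpson's proof \cite{Si} that certain lattices are not K\"ahler groups.
The step which lowers the order of a Jacobian in Lemma \ref{coord} is the one familiar from N\'eron's smoothening process.
\end{remark}

\section{Preliminary: flat bundles and lattices}

Let $\pi:\X\to\Delta$ be a family, and let $t$ be the coordinate on $\Delta$.
The family is differentiably trivial.
So the universal cover $\tilde\X$ restricts to the universal cover $\tilde X_t$ of each fiber, with one and the same deck group.
A representation $V$ of the deck group defines a flat bundle $E_V$ on $\X$, whose holomorphic sections are the equivariant holomorphic maps $\tilde\X\to V$.
Differential forms on $\X$ and $\tilde\X$ are always relative to $\pi$, and $d$ is the differential along the fibers.
A subset of $\Delta$ is called \emph{discrete} if it has no accumulation point in $\Delta$.

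\begin{lemma}\label{sect}
Let $E$ be a holomorphic vector bundle of rank $r$ on $\X$ which is trivial on $X_t$ for all $t$ in a non-discrete set.
Then there are sections $s_1,\dots,s_r$ of $E$ such that:
\begin{enumerate}
\item their restrictions to each fiber are linearly independent over $\C$;
\item they form a frame of $E$ outside a discrete set of fibers.
\end{enumerate}
If $r=1$, then $E$ is trivial.
\end{lemma}

\begin{proof}
The sheaf $\pi_*E$ is coherent and torsion-free on a disc, hence free.
For $a\in\Delta$, multiplication by $t-a$ gives an exact sequence $0\to E\to E\to E|_{X_a}\to0$.
So the map from the fiber of $\pi_*E$ at $a$ to $H^0(X_a,E)$ is injective.
It is bijective outside the discrete set where $R^1\pi_*E$ has torsion.
Hence $\pi_*E$ has rank $r$, and a basis $s_1,\dots,s_r$ satisfies (1) and is a frame on some fiber.
The zero set of $s_1\wedge\dots\wedge s_r$ then projects onto a proper analytic subset of $\Delta$, which gives (2).
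If $r=1$, the zero divisor of $s_1$ is a union of fibers, and it is empty by (1).
\end{proof}

We will use the following standard facts (see \cite{Rag2}, \cite{Win2}).
Let $G$ be a simply connected perfect complex Lie group with a lattice $\Gamma$.
\begin{enumerate}
\item[(P1)] $G=S\ltimes N$ is a linear algebraic group, with $S$ semisimple and $N$ unipotent.
The group $\Gamma\cap N$ is a lattice in $N$, and the image $\Gamma_S$ of $\Gamma$ is a lattice in $S$.
\item[(P2)] (Borel) $\Gamma_S$ is Zariski dense in $S$, even when $S$ is regarded as a real algebraic group.
Hence $\Gamma$ is Zariski dense in the complex algebraic group $G$.
\item[(P3)] (Weil) $H^1(\Gamma_S,\mathfrak s)=0$.
Hence, for every simple quotient $\bar G$ of $S$, all homomorphisms $\Gamma_S\to\bar G$ near the natural one are conjugate to it.
\end{enumerate}

For a holomorphic map $D$ to $G$, we write $dD\,D^{-1}$ for the pull-back of the right-invariant Maurer--Cartan form.
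For a $\g$-valued $1$-form $\theta$ we put
\[
\det\theta=\theta^1\wedge\dots\wedge\theta^n,
\]
where $\theta^1,\dots,\theta^n$ are the components in a fixed basis of $\g$.
If $G$ has a lattice, then $\det\Ad=1$, so $\det\theta$ is unchanged by the adjoint action.

Finally we recall how to integrate such forms.
Let $\theta$ be a holomorphic $\g$-valued $1$-form on $\tilde\X$ satisfying the Maurer--Cartan equation, and let $x_0(t)$ be a holomorphic section of $\tilde\X\to\Delta$.
Then there is a unique holomorphic map $D:\tilde\X\to G$ with
\begin{equation}\label{integ}
dD\,D^{-1}=\theta,\qquad D(x_0(t))=1 .
\end{equation}

\section{Equivariant maps and the algebraic reduction}\label{trans}

In this section $X$ is an arbitrary compact connected complex manifold, with fundamental group $\Gamma$ and universal cover $\tilde X$.
The statements below are unaffected by a modification of $X$.
So we may assume that the algebraic reduction is a holomorphic map $\phi:X\to B$ with connected fibers onto a projective manifold, possibly a point (see \cite[Section 3]{Ue}).
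Every meromorphic function on $X$ comes from $B$.

Let $B^0\subset B$ be the Zariski open set of regular values, let $X^0=\phi^{-1}(B^0)$, and let $Z$ be a fiber over $B^0$.
We have an exact sequence
\begin{equation}\label{pi1}
\pi_1(Z)\to\pi_1(X^0)\to\pi_1(B^0)\to1,
\end{equation}
and $\pi_1(X^0)\to\Gamma$ is surjective.
So the image $\Gamma_Z$ of $\pi_1(Z)$ in $\Gamma$ is a normal subgroup, independent of $Z$.

\subsection{Monodromy along the fibers}

\begin{lemma}\label{mono}
Suppose that $\Gamma$ is a lattice in a simply connected perfect complex Lie group $G$.
Let $q:G\to\bar G$ be a simple adjoint quotient such that $q(\Gamma)$ is torsion-free.
Then $q(\Gamma_Z)$ is Zariski dense in $\bar G$.
\end{lemma}

\begin{proof}
By (P2), the Zariski closure of $q(\Gamma_Z)$ is normal in $\bar G$.
So it suffices to exclude $q(\Gamma_Z)=1$.
In that case, by \eqref{pi1}, $q$ induces a homomorphism $\pi_1(B^0)\to q(\Gamma)$.

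Let $B_1\subset B\setminus B^0$ be a prime divisor.
Choose a component of $\phi^{-1}(B_1)$ dominating $B_1$, and a small disc transverse to it at a general point.
The boundary of this disc is null-homotopic in $X$, and it maps to a positive power of a meridian of $B_1$.
So the meridian has finite order in $q(\Gamma)$, and is therefore trivial.
Hence $q|_\Gamma=\tau\circ\phi_*$ for a homomorphism $\tau:\pi_1(B)\to\bar G$, where $\phi_*:\Gamma\to\pi_1(B)$ is surjective.

We claim that $\tau$ is locally rigid.
The group $q(\Gamma)$ acts irreducibly on the Lie algebra of $\bar G$.
Some element acts with an eigenvalue of modulus different from $1$; otherwise $q(\Gamma)$ would be irreducible with bounded traces, hence relatively compact, contrary to (P2).
Both properties are open, and together they imply Zariski density.
Thus for $\tau'$ near $\tau$, the homomorphism $\tau'\circ\phi_*$ has Zariski dense image.
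It must kill the nilpotent normal subgroup $\Gamma\cap N$, and so it is conjugate to $q|_\Gamma$ by (P3).
This proves the claim.

We now use Simpson's theorem \cite[Lemmas 4.4 and 4.5]{Si}.
It states that if a reductive representation of the fundamental group of a projective manifold is locally rigid in its complex Zariski closure, then its real Zariski closure is of Hodge type.
In particular that real group has a compact Cartan subgroup.
By (P2), the real Zariski closure of the image of $\tau$ is $\bar G$ regarded as a real group.
This group has no compact Cartan subgroup, a contradiction.
\end{proof}

\subsection{The image of an equivariant map}

\begin{proposition}\label{tangent}
Let $H$ be a connected complex linear algebraic group, and let $\Gamma\to H$ be a homomorphism with Zariski dense image.
Let $H_Z$ be the Zariski closure of the image of $\Gamma_Z$.
Let $V$ be an algebraic representation of $H$, and let $u:\tilde X\to V$ be a $\Gamma$-equivariant holomorphic map.
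Then, for $x$ in a dense open subset of $\tilde X$,
\[
[\h_Z,\h_Z]\cdot u(x)\subset du(T_x\tilde X).
\]
\end{proposition}

\begin{proof}
Consider $\Gamma$-equivariant meromorphic maps from $\tilde X$ to smooth projective $H$-varieties.
We regard $u$ as such a map through $V\subset\PP(V\oplus\C)$.
Among the equivariant maps of the form $v=(u,\ast)$, choose one for which the dimension of the orbit $Hv(x)$, for general $x$, is maximal.

Let $\tilde Z_x$ be the connected component through $x$ of the fiber of $\tilde X\to B$.
For general $x$ put
\[
\p(x)=\{\xi\in\h \mid \xi\cdot v(x)\in dv(T_x\tilde Z_x)\}.
\]
This defines an equivariant meromorphic map $\p$ to a Grassmannian of $\h$.
Put $w=(v,\p)$.
By maximality, the projection $Hw(x)\to Hv(x)$ is a local isomorphism for general $x$.

The Zariski closure of the image of $w$ is irreducible and $H$-stable.
By Rosenlicht's theorem \cite{Ros}, finitely many rational invariants separate the orbits in a dense invariant open subset of it.
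Their pull-backs by $w$ are meromorphic functions on $X$, so they are constant on the fibers of $\phi$.
Hence for general $x$, a neighborhood of $x$ in $\tilde Z_x$ is mapped by $w$ into the single orbit $Hw(x)$.
Since this orbit is locally isomorphic to $Hv(x)$, we get
\begin{equation}\label{pw}
\p(x)=\{\xi\in\h \mid \xi\cdot w(x)\in dw(T_x\tilde Z_x)\}.
\end{equation}

Fix a general point $x_0$, and put $\tilde Z=\tilde Z_{x_0}$ and $\p_0=\p(x_0)$.
Near $x_0$ the map $w|_{\tilde Z}$ has constant rank.
So it maps a small neighborhood of $x_0$ onto a submanifold $L$ of the orbit $Hw(x_0)$.
The set
\[
\Sigma=\{h\in H\mid hw(x_0)\in L\}
\]
is a submanifold of $H$ through $1$.
Let $h\in\Sigma$, and write $hw(x_0)=w(x)$.
Since $\p$ is a component of $w$, we have $\p(x)=\Ad_h\p_0$.
By \eqref{pw},
\[
T_h\Sigma=\p(x)\,h=h\,\p_0 .
\]
Thus the left-invariant vector fields given by $\p_0$ are tangent to $\Sigma$ and span its tangent spaces.
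Therefore $\p_0$ is a Lie subalgebra, and near $1$ the manifold $\Sigma$ agrees with the corresponding connected Lie subgroup $P$.

Let $\bar P$ be the Zariski closure of $P$, with Lie algebra $\bar\p$.
Since $\tilde Z$ is connected, the Zariski closure $C$ of $w(\tilde Z)$ equals that of $L$.
So $C$ is the closure of the orbit $\bar Pw(x_0)$.
The group $\Gamma_Z$ preserves $\tilde Z$, so $H_Z$ preserves $C$.
Hence
\[
\h_Z\cdot w(x_0)\subset T_{w(x_0)}C=\bar\p\cdot w(x_0).
\]
By \eqref{pw}, $\p_0$ contains the Lie algebra of the stabilizer of $w(x_0)$.
It follows that $\h_Z\subset\bar\p$.
By Chevalley's theorem \cite[Corollary 7.9]{Bo}, $[\bar\p,\bar\p]=[\p_0,\p_0]$.
So $[\h_Z,\h_Z]\subset\p_0$.
Since $u$ is a component of $v$, the proposition follows.
\end{proof}

\begin{corollary}\label{ax}
Suppose that $\Gamma$ is a lattice in a simply connected perfect complex Lie group $G$.
Let $\rho:\Gamma\to H'$ be a homomorphism to a linear algebraic group, and suppose that its graph is Zariski dense in $H=G\times H'$.
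Let $u:\tilde X\to V$ be an equivariant holomorphic map to an algebraic representation of $H$.
\begin{enumerate}
\item For general $x$ we have $\g\cdot u(x)\subset du(T_x\tilde X)$.
\item If $H'=1$, the generic rank of $u$ equals the dimension of the Zariski closure $W$ of $u(\tilde X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may replace $\Gamma$ by a subgroup of finite index, and $X$ by the corresponding cover.
So we may assume that $H$ is connected.
By Selberg's lemma, we may also assume that the image of $\Gamma$ in each simple adjoint quotient of $G$ is torsion-free.

(1) The group $H_Z$ is normal in $H$.
Its projection to $G$ is a normal subgroup, and by Lemma \ref{mono} it maps onto every simple adjoint quotient.
The quotient of $G$ by this subgroup is then solvable and perfect, hence trivial.
Therefore
\[
H_Z\supset[G\times1,H_Z]=[G,G]\times1=G\times1 .
\]
So $\g=[\g,\g]\subset[\h_Z,\h_Z]$, and Proposition \ref{tangent} applies.

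(2) The variety $W$ is irreducible and $G$-stable.
Let $e$ be the dimension of its general orbit.
By Rosenlicht's theorem there are $l=\dim W-e$ algebraically independent rational invariants $r_1,\dots,r_l$ on $W$.
The functions $r_i\circ u$ are algebraically independent meromorphic functions on $X$.
They come from rational functions on $B$, so their differentials are generically independent.
By (1), $du(T_x\tilde X)$ contains the tangent space of the orbit, on which all $dr_i$ vanish.
Hence the rank of $u$ is at least $e+l=\dim W$.
\end{proof}

\section{Extension of developing maps}\label{ext}

In this section $G$ is a simply connected perfect complex Lie group of dimension $n$, and $\Gamma$ is a lattice in $G$.
We consider a family $\X\to\Delta$ of $n$-dimensional manifolds with deck group $\Gamma$, and homomorphisms $\rho_t:\Gamma\to G$ depending holomorphically on $t\in\Delta$.
We assume that one of the following holds.
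\begin{enumerate}
\item[(A)] $\rho_t$ is trivial for all $t$.
\item[(B)] $G=SL_2(\C)$, and $\Ad\circ\rho_0$ is not conjugate to $\Ad|_\Gamma$ in $PSL_2(\C)$.
\end{enumerate}

\begin{proposition}\label{nopole}
Let $D:\tilde\X\setminus\tilde X_0\to G$ be a holomorphic map, and put $\theta=dD\,D^{-1}$.
Suppose that:
\begin{enumerate}
\item for each regular function $f\in\C[G]$, the function $f\circ D$ has at most a pole along $\tilde X_0$;
\item $D(\gamma x)=\gamma D(x)\rho_t(\gamma)^{-1}$ for $x\in\tilde X_t$, $t\neq0$;
\item $\det\theta$ extends to a nowhere vanishing holomorphic $n$-form on $\tilde\X$.
\end{enumerate}
Then $\theta$ extends holomorphically to $\tilde\X$.
\end{proposition}

\subsection{The algebra of leading coefficients}
Let $\OO=\C\{t\}$ and $R=\C[G]\otimes\OO[t^{-1}]$.
For $f\in R$ put
\[
f_D(x)=f(D(x),\pi(x)).
\]
This function is defined over a small disc, with at most a pole along $\tilde X_0$.
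By (3), $D$ is open on the fibers, so $f_D\neq0$ whenever $f\ne0$.

Let $R_0\subset R$ be the subring of those $f$ for which $f_D$ is holomorphic.
For $f\in R_0$, let $\bar f$ be the restriction of $f_D$ to $\tilde X_0$.
Then $\bar f=0$ if and only if $f\in tR_0$.

The group $\Gamma$ acts on $R$ by
\[
(\gamma f)(g,t)=f(\gamma^{-1}g\rho_t(\gamma),t).
\]
By (2), $(\gamma f)_D=f_D\circ\gamma^{-1}$.
So $\Gamma$ preserves $R_0$.
The group $G$ acts on $R$ by left translations.

\begin{lemma}\label{model}
The subring $R_0$ is stable under $G$, and hence under the right-invariant vector fields of $G$.
Moreover, given $f_1,\dots,f_n\in R_0$, there is an equivariant map $u:\tilde X_0\to V$ as in Corollary \ref{ax} with the following properties.
\begin{enumerate}
\item[(a)] The pull-backs by $u$ of linear forms on $V$ are of the form $\bar f$ with $f\in R_0$, and they include $\bar f_1,\dots,\bar f_n$.
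\item[(b)] For general $x$, the vector $u(x)$ is not fixed by $G$.
\item[(c)] In case {\rm(A)} we have $H'=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a non-zero element of a non-trivial irreducible $G$-submodule of $\C[G]$.
Multiplying it by a suitable power of $t$, we get $f_0\in R_0$ with $\bar f_0\neq0$.

Choose a finite dimensional $G\times G$-stable subspace $U\subset\C[G]$ and an integer $m$ such that, with $U_\OO=U\otimes\OO$,
\[
f_0,\dots,f_n\in t^{-m}U_\OO,\qquad t^mU_\OO\subset tR_0 .
\]
The algebraic group $G\times G(\OO/t^{2m})$ acts algebraically on the finite dimensional space $Q=t^{-m}U_\OO/t^mU_\OO$.
The group $\Gamma$ acts on $Q$ through $\gamma\mapsto(\gamma,\rho_t(\gamma))$.
Let $H$ be the Zariski closure of its image in $G\times G(\OO/t^{2m})$.

We claim that $H\supset G\times1$, so that $H=G\times H'$.
In case (A), $H=G\times1$ by (P2).
In case (B), $H$ projects onto the first factor, so $H\cap(G\times1)$ is normal in $G$.
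Suppose that it is not $G$.
Then it is central, and the first projection $H\to PSL_2(\C)$ factors through the second projection of $H$.
It kills unipotent normal subgroups, and the kernel of $G(\OO/t^{2m})\to G$ is unipotent.
So it factors through the Zariski closure of $\rho_0(\Gamma)$ in $SL_2(\C)$.
By dimension, this closure is $SL_2(\C)$.
Every algebraic surjection $SL_2(\C)\to PSL_2(\C)$ is conjugate to $\Ad$, so we contradict (B).
This proves the claim.

Let $Q_0\supset Q_1$ be the images in $Q$ of $R_0\cap t^{-m}U_\OO$ and $tR_0\cap t^{-m}U_\OO$.
They are stable under $\Gamma$, hence under $H$, and in particular under $G$.
Since the $f_i$ were arbitrary, $R_0$ is $G$-stable.

The map $f\mapsto\bar f$ embeds $Q_0/Q_1$ in the space of holomorphic functions on $\tilde X_0$.
Put $V=(Q_0/Q_1)^*$, and define $u(x)(f)=\bar f(x)$.
This map is equivariant and satisfies (a) and (c).
Its image spans $V$, and $G$ acts non-trivially on $V$ by the choice of $f_0$.
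So (b) holds.
\end{proof}

\begin{lemma}\label{coord}
There are $f_1,\dots,f_n\in R_0$ with $d\bar f_1\wedge\dots\wedge d\bar f_n\not\equiv0$.
\end{lemma}

\begin{proof}
For $f_1,\dots,f_n\in R_0$ write
\[
d(f_1)_D\wedge\dots\wedge d(f_n)_D=J\det\theta .
\]
The function $J$ is holomorphic.
It is not identically zero if the $f_i$ are algebraically independent elements of $\C[G]$ multiplied by a large power of $t$.
Choose the $f_i$ so that the order of vanishing of $J$ along $\tilde X_0$ is minimal.
We must show that this order is $0$.

Suppose that it is positive.
Then any $n$ functions of the form $\bar f$ have dependent differentials.
So the map $u$ given by Lemma \ref{model} for $f_1,\dots,f_n$ has generic rank less than $n$.
We claim that the Zariski closure $W$ of its image has dimension less than $n$.

In case (A), this is Corollary \ref{ax} (2).
In case (B) we have $n=3$, so the rank of $u$ is at most $2$.
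A vector fixed by a Borel subgroup of $SL_2(\C)$ is fixed by the whole group.
So by (b), the orbit $Gu(x)$ has dimension at least $2$ for general $x$.
By Corollary \ref{ax} (1), this dimension is $2$ and $du(T_x\tilde X_0)=\g\cdot u(x)$.
Hence $u$ maps a non-empty open set into a single $G$-orbit, and $W$ is the closure of this orbit.
The claim follows.

By (a), the functions $\bar f_1,\dots,\bar f_n$ are therefore algebraically dependent.
Let $F$ be a non-zero polynomial of minimal degree with $F(\bar f_1,\dots,\bar f_n)=0$.
Choose $j$ such that the polynomial $\partial_jF$ is non-zero.
By minimality, $\partial_jF(\bar f_1,\dots,\bar f_n)\not\equiv0$.
The element $t^{-1}F(f_1,\dots,f_n)$ belongs to $R_0$.
If we replace $f_j$ by it, then $J$ is replaced by
\[
t^{-1}\,\partial_jF(f_1,\dots,f_n)_D\;J .
\]
This lowers the order of vanishing by one, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{nopole}}
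\begin{proof}
For $\xi\in\g$, let $\xi^\sharp$ be the vector field along the fibers of $\tilde\X\setminus\tilde X_0$ with $\theta(\xi^\sharp)=\xi$.
By (1) and (3), it has at most a pole along $\tilde X_0$.
Regarding $\xi$ as a right-invariant vector field on $G$, we have $\xi^\sharp(f_D)=(\xi f)_D$.

Take $f_1,\dots,f_n$ as in Lemma \ref{coord}.
Near a general point of $\tilde X_0$, the functions $(f_1)_D,\dots,(f_n)_D,t$ are coordinates on $\tilde\X$.
By Lemma \ref{model}, each function $\xi^\sharp((f_i)_D)$ is holomorphic.
So $\xi^\sharp$ is holomorphic near this point.
Since $\tilde X_0$ is connected, $\xi^\sharp$ has no pole at all.

For the fixed basis $\xi_1,\dots,\xi_n$ of $\g$ we have $(\det\theta)(\xi_1^\sharp,\dots,\xi_n^\sharp)=1$.
By (3), this identity persists on $\tilde X_0$.
So the $\xi_i^\sharp$ form a holomorphic frame along all fibers, and $\theta$ is the dual coframe.
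\end{proof}

\section{Proof of Theorem \ref{nojump} and Corollary \ref{rigid}}

\subsection{Proof of Theorem \ref{nojump}}
\begin{proof}
A biholomorphism $X_t\to\Gamma\bs G$ lifts to a biholomorphism $\tilde X_t\to G$.
The lift is equivariant for some isomorphism from the deck group to $\Gamma$, and there are only countably many such isomorphisms.
So we can identify the deck group with $\Gamma$ in such a way that, for $t$ in an uncountable set $T$, there is a $\Gamma$-equivariant biholomorphism $D_t^\circ:\tilde X_t\to G$.

For $t\in T$ and any holomorphic representation $V$ of $G$, the maps $x\mapsto D_t^\circ(x)v$ with $v\in V$ trivialize $E_V$ on $X_t$.
The canonical bundle of $X_t$ is also trivial for $t\in T$.
By Lemma \ref{sect}, there is a nowhere vanishing holomorphic $n$-form $\Omega$ on $\X$.

Fix a faithful holomorphic representation $G\subset GL(V)$.
Such a representation exists in both cases.
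If $G$ is perfect we take it to be algebraic, and then $G\subset SL(V)$.
Let $s_1,\dots,s_r$ be the sections of $E_V$ given by Lemma \ref{sect}, and let $M$ be the matrix with these columns.
Then $M(\gamma x)=\gamma M(x)$, and $M$ is invertible outside the fibers over a discrete set $\Delta'$.
Put $\theta=dM\,M^{-1}$.

For $t\in T\setminus\Delta'$ we have $M=D_t^\circ C_t$ on $\tilde X_t$, with $C_t$ a constant matrix.
So on these fibers $\theta$ is $\g$-valued and $\det\theta\neq0$.
By the identity theorem, $\theta$ is $\g$-valued everywhere.
The form $\det\theta$ is $\Gamma$-invariant, so
\[
\det\theta=a(t)\,\Omega
\]
for a holomorphic function $a\not\equiv0$ on $\Delta\setminus\Delta'$.

Let $t\notin\Delta'$, and let $x_0\in\tilde X_t$.
The map $\tilde X_t\to G$ which integrates $\theta$ and sends $x_0$ to $1$ is $M\,M(x_0)^{-1}$, so it is equivariant.
If $a(t)\neq0$, it induces a local biholomorphism $X_t\to\Gamma\bs G$ which is an isomorphism on fundamental groups.
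Since $X_t$ is compact, this map is a biholomorphism.
Hence
\[
|a(t)|^2\,\Bigl|\int_{X_t}\Omega\wedge\bar\Omega\Bigr|
\]
is a positive constant, namely the covolume of $\Gamma$ in a fixed normalization.
The integral is continuous and non-zero on all of $\Delta$.
So $a$ extends to a nowhere vanishing holomorphic function on $\Delta$.
In particular $X_t\cong\Gamma\bs G$ for all $t\notin\Delta'$.

\emph{Suppose that $G$ is solvable.}
By Lie's theorem, $E_V$ is an iterated extension of flat line bundles given by holomorphic characters of $G$.
These line bundles are trivial on $\X$ by Lemma \ref{sect}.
On a compact connected manifold, a non-zero section of an iterated extension of trivial line bundles has no zero, because its first non-zero graded component is a constant.
So by Lemma \ref{sect} (1), the $s_i$ form a frame on every fiber.
Thus we can take $\Delta'=\emptyset$, and the proof is complete in this case.

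\emph{Suppose that $G$ is perfect.}
Consider a point of $\Delta'$, which we rename $0$.
Shrink $\Delta$ so that $\Delta'=\{0\}$ and so that $\tilde\X\to\Delta$ has a holomorphic section $x_0(t)$.
The function $\det M$ is $\Gamma$-invariant, so it depends only on $t$.
Hence the map
\[
D(x)=M(x)\,M(x_0(\pi(x)))^{-1}
\]
has at most a pole along $\tilde X_0$.
It takes values in $G$ and satisfies the hypotheses of Proposition \ref{nopole} in case (A).
So $\theta$ extends holomorphically to $\tilde\X$.

By \eqref{integ}, $D$ extends to a holomorphic map $\tilde\X\to G$, and it is equivariant by continuity.
Since $a(0)\neq0$, it is a local biholomorphism on $\tilde X_0$.
As above, $X_0\cong\Gamma\bs G$.
\end{proof}

\subsection{Proof of Corollary \ref{rigid}}
\begin{proof}
If $b_1(X)>0$, then $X$ has non-trivial small deformations by Theorem \ref{local}.

Suppose that $b_1(X)=0$.
A non-zero linear form on $\g/[\g,\g]$ would give a non-zero closed holomorphic $1$-form on $X$, and such a form is not exact.
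So $G$ is perfect.
Consider a family with one fiber biholomorphic to $X$.
By Theorem \ref{local}, all nearby fibers are biholomorphic to $X$.
By Theorem \ref{nojump}, all fibers are.
The corollary follows by induction along a chain of families.
\end{proof}

\section{Proof of Theorem \ref{closed}}

In this section $G=SL_2(\C)$, and $\Gamma\subset G$ is a torsion-free lattice.

\subsection{Complete structures}
A \emph{$(G\times G,G)$-structure} on a compact manifold is given by a local diffeomorphism from its universal cover to $G$ which is equivariant for a homomorphism from the deck group to $G\times G$.
It is \emph{complete} if this developing map is a diffeomorphism.
We use two known results.

\begin{enumerate}
\item[(G1)] If $\rho$ is admissible, there is a $\rho$-equivariant $1$-Lipschitz map from hyperbolic $3$-space to itself (\cite{Ka1}, \cite[Theorem 1.8]{GK}).
These references allow the two factors of $G\times G$ to be exchanged; for a lattice $\Gamma$ that alternative is excluded by Mostow rigidity.
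\item[(G2)] In a continuous family of $(G\times G,G)$-structures on a compact manifold, completeness is an open condition (\cite{Ka2}, \cite{GK}) and a closed condition (\cite{Th}).
\end{enumerate}

\subsection{A meromorphic developing map}
Let $\X\to\Delta$ and $t_k$ be as in Theorem \ref{closed}.
We may assume that $t_k\neq0$.
By Mostow rigidity, the outer automorphism group of $\Gamma$ is finite.
So, after passing to a subsequence, we can identify the deck group with $\Gamma$ in such a way that there are biholomorphisms
\[
D_k:\tilde X_{t_k}\to G,\qquad D_k(\gamma x)=\gamma D_k(x)\rho_k(\gamma)^{-1},
\]
with $\rho_k$ admissible.

Conjugate $\rho_k$ so that the map in (G1) fixes a given point of hyperbolic space.
Then $\rho_k(\gamma)$ is bounded for each $\gamma$, and we may assume that $\rho_k$ converges to a homomorphism $\rho_\infty$.

We claim that $\Ad\circ\rho_\infty$ is not conjugate to $\Ad|_\Gamma$.
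Otherwise, by (P3), for large $k$ there would be $g\in G$ with $\rho_k(\gamma)=\pm g^{-1}\gamma g$ for all $\gamma$.
Then $\Gamma$ would preserve the finite set $\{\pm g\}$, and the action would not be proper.

Ghys manifolds have trivial canonical bundle.
So by Lemma \ref{sect} there is a nowhere vanishing holomorphic $3$-form $\Omega$ on $\X$.

\begin{lemma}\label{arc}
After a base change by a non-constant holomorphic germ $(\C,0)\to(\Delta,0)$, there are homomorphisms $\rho_t$, holomorphic in $t$, with $\rho_0=\rho_\infty$, and a holomorphic map $D:\tilde\X\setminus\tilde X_0\to G$ with the following properties.
It satisfies {\rm(1)} and {\rm(2)} of Proposition \ref{nopole}, and it restricts to a biholomorphism $\tilde X_t\to G$ for each $t\neq0$.
\end{lemma}

\begin{proof}
Consider the points $y_k=(t_k,\rho_k)$ and their limit $y_\infty=(0,\rho_\infty)$ in the complex space $\Delta\times\mathrm{Hom}(\Gamma,G)$.
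Choose an analytic germ $Y$ at $y_\infty$ which is minimal among those containing infinitely many $y_k$.
It is irreducible, and each proper analytic subgerm contains only finitely many $y_k$.
We use the same letter for a small irreducible representative.

Pull the family back to $Y$.
Consider on it the vector bundle whose sections over the fiber at $y=(t,\rho)$ are the holomorphic $2\times2$ matrix functions $M$ on $\tilde X_t$ with
\[
M(\gamma x)=\gamma M(x)\rho(\gamma)^{-1}.
\]
Its direct image on $Y$ is coherent.
After shrinking $Y$, it is generated by sections $M_1,\dots,M_r$.
By Grauert's theorem, these span the space of sections on each fiber over $Y\setminus Y'$, where $Y'$ is a proper analytic subset.
We include in $Y'$ the singular locus of $Y$ and the set $\{t=0\}$.

For $c\in\C^r$ put $M_c=\sum c_iM_i$, and let $M_c'$ be its adjugate matrix.
The function $\det M_c$ and the $3$-form $\tr\bigl((dM_c\,M_c')^3\bigr)$ are $\Gamma$-invariant.
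So there are holomorphic functions $\delta$ and $b$ on $Y\times\C^r$ with
\[
\det M_c=\delta(y,c),\qquad \tr\bigl((dM_c\,M_c')^3\bigr)=b(y,c)\,\Omega .
\]
For an $\mathfrak{sl}_2$-valued $1$-form $\theta$, the form $\tr(\theta^3)$ is a fixed non-zero multiple of $\det\theta$.
Hence at each point of
\[
\mathcal U=\{(y,c)\mid y\notin Y',\ b(y,c)\,\delta(y,c)\neq0\},
\]
the map $M_c/\sqrt\delta$ is a local biholomorphism to $G$.
It defines a $(G\times G,G)$-structure, which does not depend on the choice of square root.

For infinitely many $k$ we have $y_k\in Y\setminus Y'$, and then $D_k=M_c$ over $y_k$ for some $c$.
So $\mathcal U$ contains a complete structure.
The set $\mathcal U$ is connected, being the complement of a proper analytic subset in a connected manifold.
By (G2), all its structures are complete.

Fix $c$ such that $b(\cdot,c)\delta(\cdot,c)\not\equiv0$ on $Y$.
Choose a holomorphic arc $y(s)$ in $Y$ with $y(0)=y_\infty$ and $(y(s),c)\in\mathcal U$ for $s\neq0$.
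After replacing $s$ by $s^2$, the function $\sqrt\delta$ is holomorphic along the arc.
Take $s$ as the new parameter, and put $D=M_c/\sqrt\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{closed}}
\begin{proof}
The base change in Lemma \ref{arc} does not alter $X_0$.
Put $\theta=dD\,D^{-1}$, and write $\det\theta=a(t)\Omega$ for $t\neq0$.
We first show that $a$ extends to a nowhere vanishing holomorphic function.

We have $\gamma^*\theta=\Ad_\gamma\theta$.
So, after a differentiable trivialization of the family, the restrictions $\theta_t$ form a smooth family of $1$-forms on one manifold, with values in one flat bundle.
They satisfy $d\theta_t=\theta_t\wedge\theta_t$.
Let a dot denote the derivative along a real path in the punctured disc.
Then $d\dot\theta=\dot\theta\wedge\theta+\theta\wedge\dot\theta$, and hence
\[
d\,\tr(\dot\theta\wedge\theta)
=\tr(d\dot\theta\wedge\theta)-\tr(\dot\theta\wedge d\theta)
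=\tr(\dot\theta\wedge\theta\wedge\theta)
=\tfrac13\bigl(\tr(\theta^3)\bigr)^{\textstyle\cdot}.
\]
So the de Rham class of $\det\theta_t$ is independent of $t\neq0$.
Therefore $|a(t)|^2\int_{X_t}\Omega\wedge\bar\Omega$ is a non-zero constant, and $a$ extends as claimed.

Now Proposition \ref{nopole} applies in case (B).
So $\theta$ extends holomorphically to $\tilde\X$, with $\det\theta$ nowhere zero.
Choose a local holomorphic section $x_0(t)$, and let $D':\tilde\X\to G$ be given by \eqref{integ}.
It is a local biholomorphism on every fiber.

For $t\neq0$ we have $D'=DC(t)^{-1}$, where $C(t)=D(x_0(t))$.
Hence
\[
D'(\gamma x)=\gamma D'(x)\rho'_t(\gamma)^{-1},\qquad \rho'_t=C(t)\rho_tC(t)^{-1}.
\]
Since $D'$ is holomorphic on $\tilde\X$, this identity shows that $\rho_t'$ extends holomorphically to $t=0$, and the identity holds there as well.

Thus $D'$ defines a continuous family of $(G\times G,G)$-structures over the whole disc.
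They are complete for $t\neq0$, so by (G2) the structure at $t=0$ is complete.
This means that $D':\tilde X_0\to G$ is a biholomorphism.
Hence $\rho_0'$ is admissible and $X_0\cong M_{\rho_0'}$.
\end{proof}

\section{Example}\label{exa}

We show that Theorem \ref{nojump} fails for $G=SL_2(\C)\times\C$.
In this example the limit is not even complex parallelizable.

Let $A$ be an elliptic curve, and let $L$ be a line bundle of degree $2$ on $A$.
It is generated by two sections, so we have an exact sequence
\[
0\to L^{-1}\to\OO_A^{\oplus2}\to L\to0 .
\]
Let $e\in H^1(A,L^{-2})$ be its class.
The classes $te$ for $t\in\Delta$ define a rank $2$ bundle $\mathcal V$ on $A\times\Delta$ with trivial determinant.
Its restrictions are
\[
\mathcal V_t\cong\OO_A^{\oplus2}\quad(t\neq0),\qquad \mathcal V_0\cong L\oplus L^{-1}.
\]

Let $P\to A\times\Delta$ be the principal $SL_2(\C)$-bundle of frames of determinant $1$.
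For a lattice $\Gamma\subset SL_2(\C)$ put $\X=P/\Gamma$.
Then $\X\to\Delta$ is a family, and for $t\neq0$ we have
\[
X_t\cong A\times(\Gamma\bs SL_2(\C)).
\]
This is a quotient of $G=SL_2(\C)\times\C$ by a lattice.

A non-zero section of $L^2=\mathrm{Hom}(L^{-1},L)$ is a trace-free endomorphism of $\mathcal V_0$.
It defines a non-zero holomorphic vector field on $X_0$, which vanishes on the fibers over the zeros of the section.
On a compact complex parallelizable manifold, a non-zero holomorphic vector field has no zeros.
Hence $X_0$ is not complex parallelizable.

\begin{thebibliography}{99}

\bibitem{Akh} D. Akhiezer, Group actions on the Dolbeault cohomology of homogeneous manifolds. Math. Z. {\bf 226} (1997), 607--621.

\bibitem{AS} A. Andreotti, W. Stoll, Extension of holomorphic maps. Ann. of Math. (2) {\bf 72} (1960), 312--349.

\bibitem{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, A differential approach to Ax--Schanuel, I. arXiv:2102.03384.

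\bibitem{Bo} A. Borel, Linear Algebraic Groups, second ed. Springer, 1991.

\bibitem{Cat} F. Catanese, Deformation in the large of some complex manifolds, I. Ann. Mat. Pura Appl. {\bf 183} (2004), 261--289.

\bibitem{Du} S. Dumitrescu, Meromorphic almost rigid geometric structures. In: Geometry, Rigidity, and Group Actions, Univ. of Chicago Press, 2011, 32--58.

\bibitem{Gh} \'E. Ghys, D\'eformations des structures complexes sur les espaces homog\`enes de $SL(2,\C)$. J. Reine Angew. Math. {\bf 468} (1995), 113--138.

\bibitem{Gr} M. Gromov, Rigid transformations groups. In: G\'eom\'etrie diff\'erentielle (Paris, 1986), Hermann, 1988, 65--139.

\bibitem{GK} F. Gu\'eritaud, F. Kassel, Maximally stretched laminations on geometrically finite hyperbolic manifolds. Geom. Topol. {\bf 21} (2017), 693--840.

\bibitem{HST} K. Hasegawa, L. Sillari, A. Tomassini, Invariant forms compute the Dolbeault cohomology of complex nilmanifolds. arXiv:2607.26786.

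\bibitem{HM} J.-M. Hwang, N. Mok, Rigidity of irreducible Hermitian symmetric spaces of the compact type under K\"ahler deformation. Invent. Math. {\bf 131} (1998), 393--418.

\bibitem{Ja} T. Jamin, On the Teichm\"uller stack of compact quotients of $SL_2(\C)$. arXiv preprint, 2021.

\bibitem{Ka1} F. Kassel, Proper actions on corank-one reductive homogeneous spaces. J. Lie Theory {\bf 18} (2008), 961--978.

\bibitem{Ka2} F. Kassel, Deformation of proper actions on reductive homogeneous spaces. Math. Ann. {\bf 353} (2012), 599--632.

\bibitem{Kas} H. Kasuya, de Rham and Dolbeault cohomology of solvmanifolds with local systems. arXiv:1207.3988.

\bibitem{KS} H. Kasuya, J. Stelzig, Fr\"olicher spectral sequence and Hodge structures on the cohomology of complex parallelisable manifolds. arXiv:2011.07905.

\bibitem{Rag1} M. S. Raghunathan, Vanishing theorems for cohomology groups associated to discrete subgroups of semisimple Lie groups. Osaka J. Math. {\bf 3} (1966), 243--256.

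\bibitem{Rag2} M. S. Raghunathan, Discrete Subgroups of Lie Groups. Springer, 1972.

\bibitem{Ro} S. Rollenske, Geometry of nilmanifolds with left-invariant complex structure and deformations in the large. Proc. Lond. Math. Soc. {\bf 99} (2009), 425--460.

\bibitem{Ros} M. Rosenlicht, Some basic theorems on algebraic groups. Amer. J. Math. {\bf 78} (1956), 401--443.

\bibitem{Sak} Y. Sakane, On compact complex parallelisable solvmanifolds. Osaka J. Math. {\bf 13} (1976), 187--212.

\bibitem{Si} C. Simpson, Higgs bundles and local systems. Publ. Math. IH\'ES {\bf 75} (1992), 5--95.

\bibitem{Siu} Y.-T. Siu, Nondeformability of the complex projective space. J. Reine Angew. Math. {\bf 399} (1989), 208--219.

\bibitem{Th} N. Tholozan, Sur la compl\'etude de certaines vari\'et\'es pseudo-riemanniennes localement sym\'etriques. Ann. Inst. Fourier {\bf 65} (2015), 1921--1952.

\bibitem{Ue} K. Ueno, Classification Theory of Algebraic Varieties and Compact Complex Spaces. Lecture Notes in Math. {\bf 439}, Springer, 1975.

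\bibitem{Wa} H.-C. Wang, Complex parallisable manifolds. Proc. Amer. Math. Soc. {\bf 5} (1954), 771--776.

\bibitem{We} K. Wehler, Teichm\"uller and moduli spaces for complex nilmanifolds. arXiv:2609.31516.

\bibitem{Win} J. Winkelmann, On rigidity and the Albanese variety for parallelizable manifolds. arXiv:math/9705215.

\bibitem{Win2} J. Winkelmann, Complex analytic geometry of complex parallelizable manifolds. M\'em. Soc. Math. Fr. {\bf 72--73} (1998).

\end{thebibliography}
\end{document}
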